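# The model cost of nearly perfect universal random number generation from finite memory sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seroussi and Weinberger showed that an optimal perfect universal random number generator for finite memory sources with $K$ free parameters misses the entropy bound by $(K/2)\log n+O(1)$. Here $n$ is the input length in the fixed to variable-length regime, and the output length in the variable to fixed-length regime. We determine this loss when the output may be at distance $e^{-\lambda}$ from uniform. For every $\lambda\ge\log n$, in both regimes, and for almost every source, the optimal loss is
$$\min\Big\{\tfrac K2\log n,\ \tfrac K2\log\lambda+\log\big(\lambda+\sqrt{n/\lambda}\big)\Big\}+O(\log\log n).$$
The remainder is $O(1)$ if $\lambda=o(n^{1/3})$ or $\lambda\ge n^{K/(K+2)}\log^2n$. In particular, an exponentially small distance gains only a constant, as Seroussi and Weinberger conjectured, whereas a polynomially small distance lowers the coefficient of $\log n$ from $K/2$ to $1/2$.

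## I. Introduction

A random number generator (RNG) converts samples of a source into a uniformly distributed integer. It has been known since von Neumann [1] that this can be done without knowing the source parameters. A *fixed to variable-length* RNG (FVR) reads $n$ symbols and seeks a long output. A *variable to fixed-length* RNG (VFR) has an output range of size $M\approx e^n$ and seeks to read few symbols. We call the amount by which an RNG misses the entropy bound its *model cost*.

Building on Elias's procedure [2] (see also [3]), Seroussi and Weinberger [4] found the optimal RNGs that are exactly uniform for all sources in the class $\mathcal P_k$ of Markov sources of order $k$. They require a VFR to remain uniform under every truncation. Their main estimates [4, Theorems 1, 2 and 9] give a model cost of $(K/2)\log n+O(1)$ in both regimes, where $K$ is the dimension of $\mathcal P_k$. They also gave an FVR for unknown $k$ whose distance to uniformity is exponentially small. In the remark following their Theorem 4, they conjectured that such a deviation does not permit a significantly longer output.

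Earlier work on approximate uniformity concerns larger terms. It includes the first-order rates of Vembu and Verdú [5], the variable-length rates at constant distance for a known source [6], and the $\sqrt n$ term for universal fixed-length generation [7]. To our knowledge, the dependence of the logarithmic term on the distance has not been determined.

We extend the estimates of [4] from distance zero to every distance $e^{-\lambda}\le1/n$. There are three ranges.

| Accuracy | Optimal model cost, for almost every source |
|---|---|
| $\log n\le\lambda=o(n^{1/3})$ | $\frac12\log n+\frac{K-1}2\log\lambda+O(1)$ |
| $n^{1/3}\le\lambda\le n^{K/(K+2)}$ | $\frac{K+2}2\log\lambda+O(\log\log n)$ |
| $\lambda\ge n^{K/(K+2)}\log^2n$ | $\frac K2\log n+O(1)$ |

Thus the conjecture holds for exponentially small distances. For $K\ge2$, the exponent $K/(K+2)$ marks the point below which its conclusion fails. We do not know whether the remainder in the middle range can be made $O(1)$, and we make no claim of computational efficiency.

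Section II states the result, Section III proves the lower bounds, and Section IV gives matching constructions. Three technical lemmas are proved in the appendices.

Several tools come from other areas. The extreme-point argument of Subsection III-C is related to the peak polynomials used in Littlewood-type and reconstruction problems [8]–[10]. The rounding in Subsection IV-B is noise shaping, with a filter modeled on Güntürk's [11]. Subsection IV-C combines the classical pigeonhole solution of the Prouhet–Tarry–Escott problem with the improved sunflower lemma [12], [13] and the Coppersmith–Rivlin inequality [14].

## II. Definitions and preliminaries

Logarithms are natural. The letters $c,C$ denote positive constants, independent of $n$, that may change from line to line. Throughout, $n$ is large.

### A. Generators and their model cost

Let $\mathcal A=\{0,\dots,\alpha-1\}$, with $\alpha\ge2$. The class $\mathcal P_k$ consists of the sources of order $k$ over $\mathcal A$ with positive transition probabilities and a fixed initial state $s_0\in\mathcal A^k$. Its dimension is $K=(\alpha-1)\alpha^k$. The entropy rate of $P$ is denoted $\bar H_P$.

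An FVR maps $x\in\mathcal A^n$ to a range size $\mathcal M(x)\le\alpha^n$ and an output in $\{0,\dots,\mathcal M(x)-1\}$. As in [4], range sizes belong to a fixed *dense target set*, such as the powers of two. This means that for $u\ge1$, the largest admissible size $\lfloor u\rfloor_{\rm t}$ not exceeding $u$ is at least $cu$.

A VFR reads symbols until, at a time $\tau$, it reaches a string in a prefix-free dictionary. It then outputs an element of $\{0,\dots,M-1\}$. In this regime we put $n=\lceil\log M\rceil$.

The *label* $J$ of a run is $\mathcal M(X^n)$ for an FVR, and $\tau$ for a VFR. A label $j$ determines a range size $M_j$ and an input length $t_j$. The *bin* $B_{j,r}$ is the set of consumed strings with label $j$ and output $r$. The distance to uniformity is
$$D_P=\sum_j\frac1{M_j}\sum_{r,r'}\big|P(B_{j,r})-P(B_{j,r'})\big|. \tag{1}$$
For an FVR, this is the distance used in [4]. For a VFR, $D_P=0$ is precisely the requirement of [4] that the output be uniform at every truncation level.

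The model cost is
$$R_P=H_P(X^n)-\mathbf E_P\log\mathcal M\quad\text{(FVR)},\qquad R_P=\bar H_P\,\mathbf E_P\tau-\log M\quad\text{(VFR)}.$$

### B. Finite memory processes and type classes

For a string $x$, let $s(x)$ be its final state. Let $y(x)\in\mathbb Z^K$ count the occurrences of each symbol $a\ne0$ after each state. The transitions labeled $0$ form a tree directed toward $0^k$, together with a loop at that state. By flow conservation, $|x|$, $s(x)$ and $y(x)$ therefore determine all transition counts. We write the type classes as $T(t,s,y)$, and let $x_T$ denote any member of $T$.

For $z\in\mathbb C^K$, give the transition $(s,a)$ weight $e^{z_{s,a}}$, with $z_{s,0}=0$, and let $\mathbf A(z)$ be the weighted adjacency matrix. For real $\theta$, let $\Lambda(\theta)$ be its Perron root and $h_\theta$ its right Perron vector, with $h_\theta(s_0)=1$. Both extend holomorphically near $\mathbb R^K$. The formula
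$$P_\theta(x)=e^{\langle\theta,y(x)\rangle}\Lambda(\theta)^{-|x|}h_\theta(s(x)) \tag{2}$$
defines a diffeomorphism from $\mathbb R^K$ onto $\mathcal P_k$. Indeed, $\Lambda$ is recovered from the loop, and $h$ from the tree. The uniform source is $P_0$. With $\mu=\nabla\log\Lambda$, the entropy rate is $\log\Lambda-\langle\theta,\mu\rangle$.

**Fact 1.** *The following hold for $P=P_\theta$, uniformly for $\theta$ in a compact set and for any initial state.*

(a) $P(\max_{t\le n}|y(X^t)-t\mu|\ge u)\le Ce^{-cu^2/n}$.

(b) *If $t\ge C$ and $|y-t\mu|\le ct$, then $P(T(t,s,y))\ge ct^{-K/2}e^{-C|y-t\mu|^2/t}$.*

(c) $|\mathbf E[e^{i\langle\omega,y(X^t)\rangle};\,s(X^t)=s]|\le Ce^{-ct|\omega|^2}$ *on $[-\pi,\pi]^K$. Consequently $P(T(t,s,y))\le Ct^{-K/2}$, and $\log\Lambda$ has positive definite Hessian.*

(d) $\mathbf E[-\log P(X^\tau)]=\bar H_P\mathbf E\tau+O(1)$ *for stopping times of finite mean.*

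These facts are standard. Parts (a) and (d) follow from the Poisson equation, with Azuma's inequality and optional stopping. Part (b) follows from Whittle's formula [15] and Stirling's approximation. By (b), for a fixed $t_0$, any two states are joined by two paths of length $t_0$ whose vectors $y$ differ by a prescribed unit vector. The $t_0$-th power of the twisted transition matrix thus has absolute row sums at most $1-c|\omega|^2$, which gives (c).

Let $X^*$ be the consumed string, and put $W=-\log\big(M_JP(X^*)\big)$. By (d), in both regimes $R_P=\mathbf E_PW+O(1)$.

### C. The main result

Given $\lambda=\lambda(n)\ge\log n$, define
$$w=\sqrt{n/\lambda},\qquad L=\sqrt{n\lambda},\qquad\kappa=\lambda/w=\lambda^2/L,$$
$$\Gamma=\frac K2\log n-\log^+\frac{w^K}{w+\lambda}=\min\Big\{\frac K2\log n,\ \frac K2\log\lambda+\log(\lambda+w)\Big\}.$$

**Theorem 1.** *The following hold both for FVRs and for VFRs.*

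(i) *Suppose that a family of RNGs satisfies $D_P\le e^{-\lambda}$ for $n\ge n_0(P)$, for every $P$ in a measurable set $\Theta\subseteq\mathcal P_k$. Then, for almost every $P\in\Theta$,*
$$R_P\ge\Gamma-O(\log\log n).$$
*The remainder is $O(1)$ if $\lambda=O(n^{1/3})$ or $\lambda\ge n^{K/(K+2)}\log^2n$.*

(ii) *There is a family with $\sup_{P\in\mathcal P_k}D_P\le e^{-\lambda}$ such that, for almost every $P$,*
$$R_P\le\Gamma+O(\log\log n).$$
*If $\lambda=o(n^{1/3})$ or $\lambda\ge n^{K/(K+2)}$, then $R_P\le\Gamma+O(1)$ for every nonuniform $P$.*

*The implied constants may depend on $P$.*

*Remark 1.* The restrictions $\mathcal M\le\alpha^n$ and $\lambda\ge\log n$ exclude artificial gains. Without the first, an FVR could assign an enormous range to a single string. Without the second, it could output a constant with maximal range on an event of probability $\varepsilon\gg1/n$, and gain order $\varepsilon n$.

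## III. Lower bounds

### A. Regular bins

We may assume $\lambda\le n$. Let $\Theta_m$ be the set of parameters in $\Theta$ for which $D_P\le e^{-\lambda}$ whenever $n\ge m$. Almost every parameter in $\Theta$ is nonzero, belongs to some $\Theta_m$, and is a density point of it. Fix such a $\theta$, and let $P=P_\theta$. For a VFR we may assume $\mathbf E\tau<\infty$.

Choose $C_0\ge1$ so that $W\ge n$ on all consumed strings longer than $C_0n$. Call the other consumed strings *short*. For a bin $B$, put
$$\hat B(\omega)=\sum_{x\in B}P(x)e^{i\langle\omega,y(x)\rangle}\frac{h_{\theta+i\omega}(s(x))}{h_\theta(s(x))},\qquad\hat q_j=\sum_r\hat B_{j,r},\qquad q_j=\hat q_j(0).$$

**Lemma 1.** *For every sufficiently small $\delta>0$, there is a collection of bins of short strings, called regular, with the following properties. The short strings outside these bins have probability $O(e^{-c\lambda})$. For each label, either none or at least half of the bins are regular. A regular bin $B$ with label $j$ satisfies*
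$$|M_j\hat B(\omega)-\hat q_j(\omega)|\le e^{-c\lambda}q_j\qquad(|\omega|\le\delta/w). \tag{3}$$

*Proof.* We use a standard form of propagation of smallness. Let $U\le0$ be plurisubharmonic on the polydisc of radius $4$, with $U\le-1$ on a fraction $\gamma$ of $[-1,1]^K$. Then $U\le-c(K,\gamma)$ on the polydisc of radius $2$. For $K=1$, the two-constants theorem in a half-disc gives this near the point $i$, and a second application extends it. Induction with Fubini's theorem gives the general case.

Let $D(z)$ be the sum (1) over short strings, with $P_z$ defined by (2). Then $\log D$ is plurisubharmonic. Since $\log\Lambda$ is real on $\mathbb R^K$,
$$|P_z(x)|\le CP_{\operatorname{Re}z}(x)\,e^{Cn|\operatorname{Im}z|^2}.$$
Hence $D\le Ce^{C\delta^2\lambda}$ on the polydisc of radius $4\delta/w$ about $\theta$. Also, $D\le e^{-\lambda}$ on half of the real cube of radius $\delta/w$. For small $\delta$, it follows that $D\le Ce^{-2c\lambda}$ on the polydisc of radius $2\delta/w$.

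Let $\varepsilon_B=\sup_{|\omega|\le\delta/w}|\hat B-\hat q_j/M_j|$. Cauchy's formula and the bound $|\Lambda(\theta+i\omega)|\le\Lambda(\theta)$ give $\sum_B\varepsilon_B\le Ce^{-2c\lambda}$. A bin violating (3) has $P(B)\le2e^{c\lambda}\varepsilon_B$. If more than half of the bins with label $j$ violate it, then $q_j\le2e^{c\lambda}\sum_r\varepsilon_{B_{j,r}}$. Discard all such bins and labels. ∎

By (3), a regular bin has $M_jP(B)\le2$. Its strings therefore have length at least $cn$, and their type classes have probability at most $Cn^{-K/2}$.

**Lemma 2.** *Let $\mathcal G$ consist of all short strings except for a set of probability $O(n^{-c})$. If $\mathbf E[e^{-W};\mathcal G]\le e^{-b}$ and $b\le K\log n$, then $R_P\ge b-O(1)$.*

*Proof.* Add the long strings to $\mathcal G$, so that $\mathbf E[e^{b-W};\mathcal G]\le2$. Since $W\ge b-e^{b-W}$, we get $\mathbf E[W;\mathcal G]\ge b-O(1)$.

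It remains to bound the negative part of $W$. We have $W\ge-\log2$ outside the bins with $P(B)>2q_j/M_j$. These bins have total probability at most $2D_P\le2/n$, and $W\ge-Cn$ on them. ∎

### B. A counting bound

**Theorem 2.** $R_P\ge\frac K2\log n-(K-1)\log w-O(1)$.

*Proof.* Fix a smooth even function $\chi$, supported in the unit ball, such that $\phi(y)=\int\chi(\omega)e^{i\langle\omega,y\rangle}d\omega$ is nonnegative and $\phi(0)=1$. Put $\varrho=\delta/w$ and $k_0(y)=(1+|y|)^{-K-1}$. Integration by parts shows that the real function
$$\phi_s(y)=\int\chi(\omega)\frac{h_{\theta+i\varrho\omega}(s)}{h_\theta(s)}e^{i\langle\omega,y\rangle}d\omega$$
equals $\phi(y)+O(\varrho k_0(y))$. For small $\delta$, we therefore have $ck_0\le k_0*\phi_s\le Ck_0$.

Partition $\mathbb Z^K$ into cubes $I$ of side $\lceil w\rceil$, with centers $y_I$. Integrate the difference in (3), evaluated at $\varrho\omega$, against $\chi(\omega)\hat k_0(\omega)e^{-i\varrho\langle\omega,y_I\rangle}$. Each string $x$ receives the positive weight $(k_0*\phi_{s(x)})(\varrho(y(x)-y_I))$. Hence every string in a regular bin with label $j$ and $y(x)\in I$ satisfies
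$$M_jP(x)\le b_{j,I}:=C\sum_{x'\text{ with label }j}P(x')\,k_0\big(\varrho(y(x')-y_I)\big)+Ce^{-c\lambda}q_j.$$

Keep only the $O(\lambda^K)$ cubes within distance $CL$ of $t_j\mu$. By Fact 1(a), this discards probability $O(1/n)$. Over the remaining cubes, $\sum_{j,I}b_{j,I}\le C$.

Choose a coordinate in which $\theta$ is nonzero. For fixed $j$ and $s$, the numbers $M_jP(x_T)$ form a geometric progression along each line in that direction. Their sum over the types in $I$ for which they are at most $b_{j,I}$ is thus at most $Cw^{K-1}b_{j,I}$. Each type has probability at most $Cn^{-K/2}$. The retained strings therefore satisfy $\mathbf E[e^{-W};\mathcal G]\le Cw^{K-1}n^{-K/2}$, and Lemma 2 applies. ∎

### C. A bound from the most probable string

When $\kappa$ is large, the most probable string in the regular bins of a label forces every such bin to contain strings of almost the same probability. Few types can supply these strings. To handle the dependence of (2) on the final state, we need the following lemma, proved in Appendix A.

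**Lemma 3.** *Let the coordinates of $\theta$ be linearly independent over $\mathbb Q$. There are $\mathbf b_s\in\mathbb Q^K$, $c_s>0$, $\sigma_1>1$ and $\delta_1>0$ with the following property. For real $|\omega|\le\delta_1$ and $z=\zeta\theta+i\omega$, the function $\gamma_s=e^{-\langle z,\mathbf b_s\rangle}h_z(s)$ continues holomorphically in $\zeta$ to*
$$\Omega=\{\operatorname{Re}\zeta\ge\sigma_1\}\cup\{\operatorname{Re}\zeta\ge1,\ |\operatorname{Im}\zeta|\le\delta_1\},$$
*and there $\gamma_s=c_s+O(e^{-c\operatorname{Re}\zeta})$, uniformly.*

**Theorem 3.** *If $K\ge2$ and $\kappa\ge\log^3n$, then for almost every $P\in\Theta$,*
$$R_P\ge\tfrac K2\log n-\log\big(1+w^K\lambda^{-1}\log^4n\big)-O(1).$$

*Proof.* Assume that $\theta$ satisfies the hypothesis of Lemma 3. Fix a label $j$. Among the strings in its regular bins, let $x^\circ$ maximize $\langle\theta,y(x)+\mathbf b_{s(x)}\rangle$. Put
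$$\tilde y(x)=y(x)+\mathbf b_{s(x)}-y(x^\circ)-\mathbf b_{s(x^\circ)},\qquad u(x)=-\langle\theta,\tilde y(x)\rangle\ge0.$$
Then $P(x)\asymp P(x^\circ)e^{-u(x)}$. We bound $M_jP(x^\circ)$ from above, and may assume that it is at least $n^{-K}$.

For a regular bin $B$, define
$$f_B(\zeta,\omega)=\sum_{x\in B}e^{-\zeta u(x)+i\langle\omega,\tilde y(x)\rangle}\gamma_{s(x)}.$$
Since $M_jP(B)\le2$, we have $|f_B|\le Cn^K$ on $\Omega$. By (3), two regular bins satisfy $|f_B-f_{B'}|\le Cn^Ke^{-c\lambda}$ when $\operatorname{Re}\zeta=1$ and $|\operatorname{Im}\zeta|,|\omega|\le c/w$.

This boundary segment has harmonic measure at least $c/(w\sigma)$ in $\Omega$ at a real point $\sigma\ge2\sigma_1$. To see this, pass through a fixed rectangle to a segment of the line $\operatorname{Re}\zeta=\sigma_1$, and then use the Poisson kernel of the half-plane. Take $\sigma=c'\kappa/\log n$, with $c'$ small and rational. The two-constants theorem gives
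$$|f_B(\sigma,\omega)-f_{B'}(\sigma,\omega)|\le Cn^Ke^{-c\kappa/\sigma}=o(1).$$

As $\sigma\ge c'\log^2n$, we may replace $\gamma_s$ by $c_s$. Integrating against a rescaled $\chi$ shows that the sums
$$\sum_{x\in B}c_{s(x)}e^{-\sigma u(x)}\phi\big(c\tilde y(x)/w\big)$$
agree within $o(1)$ over the regular bins. For the bin of $x^\circ$ the sum is at least $\min_sc_s$, so all of them are bounded below.

Add these sums over the regular bins, of which there are at least $M_j/2$. Since $|T|\le Cn^{-K/2}e^{u(x_T)}/P(x^\circ)$, we obtain
$$M_jP(x^\circ)\le Cn^{-K/2}\Sigma,\qquad\Sigma=\sum_{y\in N_0^{-1}\mathbb Z^K}e^{-\sigma|\langle\theta,y\rangle|/2}(1+|y|/w)^{-2K},$$
where $N_0$ is a common denominator of the vectors $\mathbf b_s$.

Fix $N_0$ and $c'$, for which there are countably many choices. For $y\ne0$, the integral of $e^{-\sigma|\langle\theta,y\rangle|/2}$ over a bounded set of $\theta$ is $O(1/(\sigma|y|))$. The integral of $\Sigma-1$ is therefore $O(w^{K-1}/\sigma)$.

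Now group $n$ and $\lambda$ into dyadic ranges, and use the largest $w$ and smallest $\sigma$ in each group. There are $O(\log n)$ ranges of $\lambda$ for each range of $n$. By Markov's inequality and the Borel–Cantelli lemma, almost every $\theta$ eventually satisfies
$$\Sigma\le1+Cw^{K-1}\sigma^{-1}\log^3n\le1+Cw^K\lambda^{-1}\log^4n.$$
Since $e^{-W}\le CM_jP(x^\circ)$ on the regular bins, Lemma 2 completes the proof. ∎

*Proof of Theorem 1(i).* Theorem 2 gives $R_P\ge\Gamma-\log(1+\kappa)-O(1)$, and gives $R_P\ge\Gamma-O(1)$ if $K=1$. Use it when $K=1$ or $\kappa<\log^3n$, and use Theorem 3 otherwise. If $\lambda=O(n^{1/3})$, then $\kappa=O(1)$. If $K\ge2$ and $\lambda\ge n^{K/(K+2)}\log^2n$, then $w^K/\lambda\le\log^{-4}n$. ∎

**Corollary 1.** *Suppose that $D_P$ vanishes exponentially for every $P\in\mathcal P_k$. Then $R_P\ge\frac K2\log n-O(1)$ for almost every $P$, and for every $P$ near which the exponential bound holds uniformly.*

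*Proof.* The first claim follows from Theorem 1(i). For the second, apply Theorem 2 with $\lambda=cn$. The condition $\theta\ne0$ is then unnecessary, because each cube contains $O(1)$ types. ∎

## IV. Constructions

### A. Blocks and cells

A *block* is a list of disjoint bins of strings of one length, with an admissible number of bins. Its distance is the corresponding term of (1), and is at most twice its probability. Blocks with the same label are merged bin by bin, so $D_P$ is at most the sum of the block distances.

On inputs not used by any block, an FVR takes $\mathcal M=1$. A VFR waits past the last block and starts the perfect VFR of [4] from the current state. This adds nothing to $D_P$. If the unused inputs have probability $O(1/n)$, it adds $O(1)$ to the cost.

Let $n_1=\lfloor n/(2\alpha)\rfloor$, and partition $\mathbb Z^K$ into cubes of side $\lceil\sqrt n\rceil$. A *cell* $Z$ consists of the strings for which $y(x^{n_1})$ lies in a given cube. There are at most $n^K$ cells, and we build blocks separately in each. Let $\vartheta$ be such that $n_1\mu(\vartheta)$ is the center of the cube. Put
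$$Q=P_\vartheta,\qquad v=-\vartheta,\qquad\bar y(x)=y(x)-|x|\mu(\vartheta),$$
$$\ell(x)=-\log Q(x)=|x|\bar H_Q+\langle v,\bar y(x)\rangle-\log h_\vartheta(s(x)). \tag{4}$$
Each new symbol increases $\ell$ by an amount in $[c,C]$.

Let $\beta=\max_l|v_l|$. After a signed permutation of the coordinates, write $y=(y',m)$, so that $\langle v,y\rangle=\beta(m+\langle\eta,y'\rangle)$. A *column* consists of the types with given $t$, $s$ and $y'$.

All constants below are uniform on each shell $1/a\le|\vartheta|\le a$, $a=1,2,\dots$. We treat a cell with the constants of its smallest shell, provided that $n$ exceeds a threshold for that shell. Otherwise, or if $\vartheta$ is zero or undefined, the cell is left unused. We take the thresholds large enough that all blocks have length at most $n^2$. Under a fixed nonuniform $P_\theta$, the cells outside a small neighborhood of $\theta$ have exponentially small probability, and do not affect the cost.

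Assume $\lambda=o(n)$ and $n_1+cn\le t\le Cn$. We use four properties of cells.

**(Z1)** If $|\bar y|\le cn$, then $Q(T(t,s,y)\cap Z)\ge cn^{-K/2}e^{-C|\bar y|^2/n}$. This follows by applying Fact 1(b) before and after time $n_1$.

**(Z2)** For $|\theta-\vartheta|\le1$, the function $y\mapsto P_\theta(T(t,s,y)\cap Z)$ has Fourier transform bounded by $Ce^{-cn|\omega|^2}$. This follows from Fact 1(c), after conditioning on $X^{n_1}$.

**(Z3)** For large $C_1$, we have $P_\theta(Z)\le e^{-(K+2)\lambda}$ whenever $|\theta-\vartheta|>C_1/w$. Indeed, at time $n_1$ all counts in $Z$ are at least $cn$, and the empirical transition probabilities are within $C/\sqrt n$ of those of $Q$. The usual bound on type probabilities and Pinsker's inequality give the claim.

**(Z4)** For a fixed $P=P_\theta$, let $Y=\sqrt n+\max_{t\le Cn}|y(X^t)-t\mu(\theta)|$. If $Y\le cn$, then the cell of $X$ satisfies $n|\vartheta-\theta|\le CY$ and $|\bar y(X^t)|\le CY$. By (2), also $|\log(Q/P)(X^t)|\le CY^2/n$. Fact 1(a) gives $\mathbf EY^2=O(n)$.

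By (Z3), to obtain $\sup_PD_P\le e^{-\lambda}$ it suffices that
$$\text{the blocks of }Z\text{ have total distance at most }e^{-(K+2)\lambda}\text{ whenever }|\theta-\vartheta|\le C_1/w. \tag{5}$$

The next lemma reduces the choice of strings to a choice of counts. It uses the counting identity in the proof of [4, Lemma 6].

**Lemma 4.** *Let $a(x)\ge0$ be weights on $Z$ whose sum over the prefixes of any string is at most one. Let $0\le n_T\le\sum_{x\in T\cap Z}a(x)$ be integers. Then some prefix-free subset of $Z$ has exactly $n_T$ strings in each $T$.*

*Proof.* Choose the strings in order of length. The number of extensions in $T$ of a shorter string depends only on the type of that string. Earlier choices therefore block at most
$$\sum_{x\in T\cap Z}\ \sum_{x'\prec x}a(x')\le|T\cap Z|-n_T$$
strings, where $\prec$ denotes the proper prefix relation. ∎

### B. The range $\lambda=o(n^{1/3})$

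We extract additional randomness from the residue of $y'$ modulo an integer of order $w$. For this residue to be nearly independent of the label, the label must be chosen by a threshold that is insensitive to its position relative to the lattice. The following lemma, proved in Appendix B, provides one.

**Lemma 5.** *There are an absolute integer $a_0$ and absolute constants $c,C$ such that the following hold for $d\ge3$ and $N=4a_0d^2$.*

(i) *There are numbers $g(t)$, $1\le t\le d^2$, with $|g(t)|\le Ct^{-6}$, such that $\psi(0)=\sum_tg(t)\psi(t)$ for all polynomials of degree at most $d$.*

(ii) *There is a function $S:\mathbb R\to[0,1]$ with the following properties.*

- *$S(u)=1$ for $u<0$, $S(u)=0$ for $u\ge N-1$, and $S(u)\le C(1+u)^{-2}$ for $u\ge0$.*
- *If $u'\ge u+a_0$, then $S(u)\ge S(u')$. If also $0\le u'<N$, the difference is at least $c(1+u')^{-3}$.*
- *The function $\pi(u)=S(u-1)-S(u)$ is nonnegative. For $\deg\psi\le d$, the sum $\sum_{u\in\xi+\mathbb Z}\pi(u)\psi(u)$ does not depend on $\xi\in\mathbb R$.*

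**Theorem 4.** *If $\log n\le\lambda=o(n^{1/3})$, there are FVRs and VFRs with $\sup_PD_P\le e^{-\lambda}$ and $R_P\le\Gamma+O(1)$ for every nonuniform $P$.*

*Proof.* We choose a large $C_0$, then a small $\delta$, and then large integers $C_2,C_3,C_4$. Put
$$d=\lceil C_4\lambda\rceil,\qquad w_0=\lfloor\delta\sqrt{n/d}\rfloor,\qquad G=w_0^{K-1},\qquad b=\tfrac K2\log n-\log G+C_3.$$
Then $b=\Gamma+O(1)$, $d=o(w)$ and $N=o(L)$. Call a quantity *negligible* if it is $O(n^Ce^{-cC_4\lambda})$, with $c,C$ independent of $C_4$. Until Step 4, fix a cell and let $P=P_\theta$, where $|\theta-\vartheta|\le C_1/w$.

*Step 1: Weights.* We use stages indexed by integers $j$. Set $(t_j,M_j)=(n,\lfloor e^{-C_2j}\rfloor_{\rm t})$, $j\le 0$, for an FVR, and $(t_j,M_j)=(C_2j,M)$ for a VFR. Keep the stages for which
$$z_j=\log M_j+b-t_j\bar H_Q$$
satisfies $|z_j|\le C_4L$. Then $M_j\ge e^{cn}$. For an FVR, also $M_j\le\alpha^n$, because $\bar H_Q<\log\alpha$.

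Define the depth of a string of length $t_j$ by
$$u_j=\beta^{-1}\Big(\ell-\log M_j-b-C_0\frac{|\bar y'|^2+z_j^2}n\Big). \tag{6}$$
While $|\bar y|\le\delta n$, we have $a_0\le u_j-u_{j-1}\le C$ along an input path. At each stage after the first, give the current string the weight
$$a_j=S(u_{j-1})-S(u_j),$$
provided that $|\bar y|\le\delta n$ at all stages so far, and weight zero otherwise.

These weights are nonnegative and have sum at most one along a path. If $|\bar y|\le cC_4L$ throughout, then (4) shows that the first depth is negative and the last exceeds $N$, so the sum is one. By Fact 1(a), the other paths have negligible probability.

We use only columns with $|\bar y'|\le C_4L$. Let $a_j(T)$ be the total weight of $T\cap Z$. If $T$ has depth $u\in[0,N)$, then (4) and (6) give $|\bar y|\le C(|\bar y'|+|z_j|+u+1)$. Apply (Z1) and Lemma 5(ii), noting that the excluded paths have $Q$-probability $O(e^{-cn})$. For large $C_0$, and since $u^2/n=o(u/w)$, we obtain
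$$a_j(T)\ge c\,e^{C_3}\frac{M_j}G(1+u)^{-3}e^{\beta_0u},\qquad\beta_0=\beta-1/w. \tag{7}$$

*Step 2: Equidistribution.* For a residue class $\rho$ modulo $w_0$, let $m_\rho=\sum_{T:\,y'\equiv\rho}a_j(T)P(x_T)$. We claim that these $G$ numbers differ negligibly.

Removing the restrictions on paths and columns has a negligible effect. We can then treat the two terms of $a_j$ separately. For the first, condition at time $t_{j-1}$ and use the Markov property. It thus suffices to prove equidistribution, for each stage and final state, of
$$\Phi(y')=\sum_mS(m-\varphi(y'))f(y',m)=\sum_{l\ge1}\sum_m\pi(m-\varphi(y'))f(y',m-l).$$
Here $f$ is the function in (Z2), and $\varphi$ is the quadratic polynomial for which (6) equals $m-\varphi(y')$. Only $|y'|,l\le Cn$ matter, and in that range $|\nabla\varphi|\le C$.

A nontrivial character modulo $w_0$ takes a value at distance at least $1$ from $1$ on some integer vector $e$ with $|e|\le w_0$. By summation by parts, the corresponding Fourier coefficient of $\Phi$ is at most $\sum_{y'}|\Delta_e^{2d+1}\Phi(y')|$, where $\Delta_e$ is the difference operator.

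For fixed $y'$ and $l$, the arguments of $f$ in this difference lie in a ball of radius $r=C(dw_0+N)\le C\delta\sqrt{nd}$. Expand the Fourier integral of $f$ about the center of the ball. By (Z2), a polynomial of degree less than $d$ approximates $f$ there within
$$C\int e^{-cn|\omega|^2}\frac{(r|\omega|)^d}{d!}\,d\omega\le C(C\delta)^d\le C\,16^{-d}.$$
If $f$ is replaced by this polynomial, Lemma 5(ii) turns the sum over $m$ into a polynomial in $y'$ of degree at most $2d$. The difference operator annihilates it. The Fourier coefficient is therefore $O(n^C4^{-d})$, which proves the claim.

*Step 3: Rounding.* Divide the $M_j$ bins among the residue classes, giving $M_\rho=M_j/G+O(1)$ bins to class $\rho$. In a column of that class, index the types by $l=\lfloor u\rfloor$, and put $\bar F(l)=a_j(T)/M_\rho$. This vanishes outside $0\le l\le N+C$.

For successive $l$, obtain $F(l)$ by rounding
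$$\bar F(l)-\sum_{0\le l'<\min(l,N/2)}g(l-l')\,e^{\beta_0(l-l')}\epsilon(l')$$
to an adjacent integer, randomly and without bias. Here $\epsilon(l')$ is the rounding error at $l'$. The subtracted sum is $O((1+l)^{-6}e^{\beta_0l})$, and vanishes for $l\ge N$. By (7), a large $C_3$ ensures that $F\ge0$ and $\bar F(0)\ge1$. Moreover, $F$ has mean $\bar F$.

Along the column, $P(x_T)$ is proportional to $e^{-\beta'l}$, where $|\beta'-\beta_0|\le C/w$. Every outcome satisfies
$$\sum_l(F-\bar F)(l)e^{-\beta'l}=\Big(1-\sum_tg(t)e^{(\beta_0-\beta')t}\Big)\sum_{l<N/2}\epsilon(l)e^{-\beta'l}+O(e^{-cN})=O(e^{-d}).$$
The last step uses Lemma 5(i), Taylor's formula, and $d=o(w)$.

By Carathéodory's theorem, $\bar F$ is a convex combination of $O(N)$ outcomes. Give an outcome with coefficient $p$ to $\lfloor pM_\rho\rfloor$ bins, each of which receives $F(l)$ strings of the type indexed by $l$. This requests at most $a_j(T)$ strings of each type, so Lemma 4 realizes all requests. For an FVR, we apply that lemma to the weights summed over the stages.

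All but $n^C$ bins receive an outcome in every column of their class. These bins have probability $(1+O(e^{-d}))m_\rho/M_\rho$, and the others have at most this much. By Step 2, the distances and the unused probability are negligible. For large $C_4$, this gives (5).

*Step 4: Cost.* Fix a nonuniform $P$. By (Z3) and Step 3, the unused inputs have probability $O(n^{-2})$. On a string used at stage $j$, (4) and (6) give $|z_j|\le C(|\bar y|+u_j+1)$. Hence (Z4) gives
$$W\le b+C(u_j+Y^2/n).$$
The mean depth of the used strings is at most $\mathbf E\sum_ja_ju_j$. This is $O(1)$, because $S(u)\le C(1+u)^{-2}$ and the depth increments lie in $[a_0,C]$. Thus $\mathbf EW\le b+O(1)$. ∎

### C. The intermediate range

Assume now that $K\ge2$ and $n^{1/3}\log^2n\le\lambda\le n^{K/(K+2)}$. Put
$$G=\lfloor w^K\lambda^{-1}\log^{-K-9}n\rfloor,$$
evaluated after rounding $n$ and $\lambda$ up to powers of two. If $G<2$, the perfect RNGs of [4] already have cost $\Gamma+O(\log\log n)$, so assume $G\ge2$.

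Given a large constant $C_2$, a *pattern* for $\vartheta$ consists of a set $A\subset\mathbb Z^K$ and nonnegative integer functions $F_0,\dots,F_{G-1}$, supported in $|y|\le CL$, with the following properties.

**(P1)** $\big|\sum_y(F_r-F_{r'})(y)e^{\langle\theta,y\rangle}\big|\le e^{-C_2\lambda}$ whenever $|\theta-\vartheta|\le C_2/w$.

**(P2)** $0\le\sum_rF_r(y)-1_A(y)\le\exp\big(\langle v,y\rangle-C_2|y|^2/n-c\log^2n\big)$.

**(P3)** On $A$ we have $|y|\le n^{1/2-c}$ and $0\le\langle v,y\rangle\le\log^2n$. Moreover,
$$\Xi:=\sum_{y\in A}e^{-\langle v,y\rangle}\ge n^c,\qquad\sum_{y\in A}\langle v,y\rangle e^{-\langle v,y\rangle}\le C\,\Xi.$$

A pattern describes $G$ nearly equiprobable bins that use disjoint sets of types, apart from strings of very small total probability. The following lemma is proved in Appendix C.

**Lemma 6.** *For almost every $\theta$, every $C_2$, and all large $n$, each $\vartheta$ within $n^{-1/2}\log n$ of $\theta$ has a pattern. The constants are uniform on shells.*

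**Theorem 5.** *In this range, there are FVRs and VFRs with $\sup_PD_P\le e^{-\lambda}$ and $R_P\le\Gamma+O(\log\log n)$ for almost every $P$.*

*Proof.* Cells without a pattern are left unused. In the other cells we place random translates of the pattern.

Write $\varepsilon=1/\log n$ and $f(T)=Q(T\cap Z)$. Let $T+y$ denote the type with the same length and final state as $T$, and with coordinates shifted by $y$. Call $T$ *central* if $|\bar y|\le C_3\sqrt{n\log\log n}$. By (Z4), for large $C_3$ the input stays within half this radius with probability $1-O(\varepsilon^3)$. By (Z1), $f\ge\varepsilon^{C_4}n^{-K/2}$ within distance $\sqrt n$ of the central types, for some $C_4$. Put
$$m_0=\varepsilon^{2C_4+20}n^{-K/2},\qquad b=-\log(Gm_0)=\Gamma+O(\log\log n).$$

*Step 1: Reference measures.* For a VFR, let $\tau_u$ be the first time at which $\ell\ge\log M+b+u$, and put $\nu_u(T)=Q(X^{\tau_u}\in T\cap Z)$. For an FVR, put $\nu_u=f$ on the types of length $n$. For central $T$ and $y\in A$,
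$$|\nu_{\langle v,y\rangle}(T+y)-\nu_0(T)|\le C|y|\,n^{-(K+1)/2}\le n^{-K/2-c}. \tag{8}$$
For an FVR, this is the gradient bound supplied by (Z2). For a VFR, decompose according to the last transition. The same transitions cross the threshold in both terms, and the gradient bound applies one step earlier.

Define the mixture
$$\nu^*=\Xi^{-1}\sum_{y\in A}e^{-\langle v,y\rangle}\nu_{\langle v,y\rangle}.$$
For a VFR, it is the law on $Z$ of the type reached by a randomized stopping rule.

*Step 2: Blocks.* A block based at $T$ has $M_T$ bins, where $M_T=M$ for a VFR and $M_T=\lfloor e^{\ell(x_T)-b}\rfloor_{\rm t}$ for an FVR. Its $r$-th bin requests $F_{r\bmod G}(y)$ strings of type $T+y$, for each $y$. Up to a factor $1+O(e^{-cn})$, the $Q$-probability requested from $T+y$ is
$$m_T\,e^{-\langle v,y\rangle}\sum_rF_r(y),\qquad m_T=M_Te^{-\ell(x_T)}/G.$$
If $\nu_0(T)>0$, then $m_T\asymp m_0$. Choose each central $T$ as a base, independently, with probability $(1-\varepsilon^4)\nu_0(T)/(m_T\Xi)$. This number is less than one by (P3).

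Since $M_T\le G|T|$, properties (2) and (P1) bound the distance of a block by $M_TP(x_T)e^{-C_2\lambda}\le Ge^{-C_2\lambda}$. There are polynomially many blocks, so (5) holds for large $C_2$.

*Step 3: Feasibility.* Call the requests that come from $1_A$ *main* requests, and let $U(T)$ be their total $Q$-probability in $T$. This is a sum of independent terms of size $O(m_0)$, with mean $O(n^{-K/2})$. By Bernstein's inequality and a union bound, we can fix the bases so that all deviations from the means are $O(\sqrt{m_0n^{-K/2}\log n})$. We require the same for the sums weighted by $\langle v,y\rangle$. By (8),
$$U(T)\le(1-\varepsilon^4)\nu^*(T)+\varepsilon^9f(T), \tag{9}$$
and, within half the central radius,
$$U(T)\ge(1-\varepsilon^4)\nu^*(T)-\varepsilon^9f(T). \tag{10}$$

For a VFR, $U$ and $\nu^*$ vanish outside the window $0\le\ell-\log M-b\le2\log^2n$. A path spends $O(\log^2n)$ steps there. In either regime, (9) therefore shows that the main requests are covered by weights with path sum at most $1-\varepsilon^4/2$. Scale these weights down within each type so that they match the requests exactly.

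By (P2) and (Z1), for large $C_2$ the other requests in $T$ have $Q$-probability at most $n^{-5}f(T)$. They are covered by weights with path sum at most $n^{-3}$.

After reserving this $n^{-3}$, place all remaining weight at time $n$ for an FVR, and at time $\tau_{3\log^2n}$ for a VFR. Use it to form one *final block* in each type with $|\bar y|\le cn$. This block has $M'$ bins of equal size, as large as the weight permits. Here $M'=\lfloor e^{\ell-\log^2n}\rfloor_{\rm t}$ for an FVR, and $M'=M$ for a VFR. Final blocks have distance zero. Lemma 4 realizes all the requests.

*Step 4: Cost.* Fix $P=P_\theta$ as in Lemma 6. With probability $1-O(n^{-2})$, we have $Y\le C\sqrt{n\log n}$. On this event the cell has a pattern, and $P/Q\le n^C$. The remainders in the corresponding final blocks thus have probability at most $n^Ce^{-\log^2n}$. Hence the unused inputs have probability $O(n^{-2})$.

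Write $W=\log(Q/P)+\ell-\log M_J$. The first term contributes $O(1)$, by (Z4). On a main request, $\ell-\log M_J=b+\langle v,y\rangle+O(1)$. Multiply the weighted version of (9) by $P(x_T)/Q(x_T)$, and sum over types and cells. By (P3), the contribution of $\langle v,y\rangle$ is $O(1)$.

Summing (10) in the same way shows that the main requests have probability $1-O(\varepsilon^3)$. The final blocks therefore contribute $O(\varepsilon^3\log^2n)$. The other requests contribute $O(n\cdot n^{-3})$. Thus $\mathbf EW\le b+O(1)$. ∎

*Proof of Theorem 1(ii).* If $K=1$ or $\lambda\ge n^{K/(K+2)}$, use the perfect RNGs of [4]. If $\lambda=o(n^{1/3})$, use Theorem 4. For a general sequence $\lambda(n)$, use Theorem 4 when $\lambda\le n^{1/3}/\log n$. In the remaining cases, apply Theorem 5 with $\max\{\lambda,n^{1/3}\log^2n\}$ in place of $\lambda$. This changes $\Gamma$ by $O(\log\log n)$. ∎

## Appendix A. Proof of Lemma 3

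Let $y_e$ be the increment of $y$ along a transition $e$. Distinct simple cycles have distinct mean increments, since a circulation is determined by its total mass and its $y$-coordinates. By rational independence, a unique simple cycle maximizes the mean of $\langle\theta,y_e\rangle$. Let $\mathbf a$ be its mean increment, and fix a state $s^*$ on it.

Let $\mathbf b_s$ be the sum of $y_e-\mathbf a$ along a path from $s$ to $s^*$, chosen to maximize $\langle\theta,\mathbf b_s\rangle$. For a transition $e:s\to s'$, put $\mathbf d_e=y_e-\mathbf a+\mathbf b_{s'}-\mathbf b_s$. Then either $\mathbf d_e=0$ or $\langle\theta,\mathbf d_e\rangle<0$.

The transitions with $\mathbf d_e=0$ connect every state to $s^*$, and contain exactly one cycle. Their adjacency matrix $\mathbf A_0$ therefore has $1$ as a simple eigenvalue, with a positive right eigenvector.

Conjugating $e^{-\langle z,\mathbf a\rangle}\mathbf A(z)$ by $\operatorname{diag}(e^{\langle z,\mathbf b_s\rangle})$ gives $\mathbf A_0+O(e^{-c\operatorname{Re}\zeta})$. For $\operatorname{Re}\zeta\ge\sigma_1$, perturbation theory yields a holomorphic eigenvector within $O(e^{-c\operatorname{Re}\zeta})$ of that of $\mathbf A_0$. For real $z$ it is positive, and hence is the Perron vector. Subtracting $\mathbf b_{s_0}$ from each $\mathbf b_s$ accounts for the normalization. Near the compact segment $1\le\zeta\le\sigma_1$, the usual analyticity of the Perron vector applies. ∎

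## Appendix B. Proof of Lemma 5

Let $g_\xi(t)$ be the Lagrange coefficients for evaluation at $\xi$, $|\xi|\le1/2$, from the nodes $\{1,4,\dots,d^2\}\cup\{2,3,5,6,7,8\}$. At a node $t=i^2$, the other squares contribute to $|g_0(t)|$ the factor
$$\prod_{j\ne i}\frac{j^2}{|j^2-i^2|}=\frac{2\,d!^2}{(d-i)!\,(d+i)!}\le2.$$
The six extra nodes contribute a factor $O(t^{-6})$, and their own coefficients are bounded. This proves (i) with $g=g_0$. Since $g_\xi(t)=g_0(t)\prod_{t'\ne t}(1-\xi/t')$, we also have $|g_\xi(t)-g_0(t)|\le C|\xi|t^{-6}$.

Let $p(l)\propto(a_0+l)^{-3}$ be a probability distribution on $\{0,\dots,N-1\}$. For $0\le\xi<1$ and $\deg\psi\le d$,
$$\psi(l)=\psi(l+\xi)+\sum_t\big(g_{\mp\xi/a_0}(t)-g_0(t)\big)\,\psi(l+\xi\pm a_0t).$$
Use the upper signs if $l<N/2$, and the lower signs otherwise. Averaging over $l$ with respect to $p$ defines weights $\pi$ on $[0,N)$ such that
$$\sum_l\pi(l+\xi)\psi(l+\xi)=\sum_lp(l)\psi(l).$$
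Put $\pi=0$ elsewhere, and $S(u)=\sum_{i\ge1}\pi(u+i)$.

If $|l-l'|\le a_0t$, then $p(l')\le(1+t)^3p(l)$. Also, the correction coefficients for each $l$ sum to zero. It follows that
$$|\pi(l+\xi)-p(l)|\le\frac C{a_0}p(l),\qquad\Big|S(l+\xi)-\sum_{l'>l}p(l')\Big|\le Cp(l),$$
with $C$ independent of $a_0$.

For large $a_0$, the first bound gives $p(l)/2\le\pi(l+\xi)\le2p(l)$. Suppose that $0\le u$ and $u+a_0\le u'<N$. The corresponding tails of $p$ differ by at least $a_0p(\lfloor u\rfloor)/8$, which dominates the errors in the second bound. If instead $u<0\le u'$, then $S(u)-S(u')\ge p(0)/2$. This proves (ii). ∎

## Appendix C. Proof of Lemma 6

We use two published results.

*Sunflower lemma* [13]. For $G,H\ge2$, any family of at least $(CG\log H)^H$ sets of size $H$ contains $G$ sets whose pairwise intersections all coincide.

*Coppersmith–Rivlin inequality* [14]. A polynomial of degree $d\le N$ that is bounded by $1$ on $\{0,\dots,N\}$ is bounded by $Ce^{Cd^2/N}$ on $[0,N]$.

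Bernstein's growth inequality extends the latter bound to complex points. The additional factor is $e^{Cd\sqrt{r/N}}$ within distance $r\le N/4$ of an endpoint, and $e^{Cdr/N}$ within distance $r\le N/4$ of the midpoint.

Since $C_2$ is arbitrary, we may assume that $n$ and $\lambda$ are powers of two. For almost every $\theta$, the coordinates $(y',m)$ can be chosen identically throughout a neighborhood. Put $d_1=\lceil\kappa\log n\rceil$.

*Step 1: Equal moments.* Fix a slope $\eta_0\in w^{-1}\mathbb Z^{K-1}$ with $|\eta_0|_\infty\le2$, and put
$$u_0(y)=m+\langle\eta_0,y'\rangle-|y'|^2/L.$$
For $0\le l\le\kappa/\log^2n$, let layer $l$ consist of the lattice points with $|y'|_\infty\le\lambda$ and $\lfloor u_0\rfloor=l\lceil\log^2n\rceil$. A layer has one point for each such $y'$. The union $V$ of the layers has $|V|\ge c\lambda^{K-1}\kappa/\log^2n$.

The moments of degree at most $d_1$ of a subset of $V$ take at most $e^H$ joint values, where $H=\lceil Cd_1^{K+1}\log n\rceil$. A set $V'\subseteq V$ has at least $(|V'|/H)^H$ subsets of size $H$. If $|V'|\ge CGH\log H$, the sunflower lemma applies to a family of these subsets with equal moments. Removing the common intersection leaves $G$ disjoint nonempty subsets of $V'$ with equal moments. By the choice of $G$, the threshold for $|V'|$ is $O(|V|\log^{-4}n)$.

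Start with $V'=V$. Repeatedly find such a $G$-tuple, and delete from $V'$ its points in the lowest-numbered layer that it meets. When the process stops, some layer $l^*$ has lost all but a fraction $O(\log^{-4}n)$ of its points. Call its remaining points *holes*.

Add, component by component, the indicator functions of all tuples whose first layer was $l^*$. We obtain functions $\tilde F_0,\dots,\tilde F_{G-1}$ with equal moments up to degree $d_1$. Their sum is zero on earlier layers and at the holes. It is one on the rest of layer $l^*$, and at most $n^C$ on later layers.

*Step 2: Almost every direction.* Let $v=\beta(\eta,1)$, with $|\eta-\eta_0|_\infty\le1/w$. Put $p=L(\eta_0-\eta)/2$, so that $|p|_\infty\le\lambda/2$ and
$$\langle v,y\rangle/\beta=u_0(y)+\big(|y'-p|^2-|p|^2\big)/L.$$
By averaging, for all but a fraction $O(\log^{-4}n)$ of the slopes $\eta$, at most a quarter of the points of layer $l^*$ with $|y'-p|_\infty\le\sqrt L$ are holes. These fractions are summable over dyadic $n$ and $\lambda$. So almost every $\theta$, with $\eta_0$ the grid point nearest to its slope, eventually has this property. Moving to $\vartheta$ changes $p$ by $O(Ln^{-1/2}\log n)=o(\sqrt L)$. At most half of the corresponding points are then holes.

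Translate by a lattice vector so that $p=O(1)$ and, on layer $l^*$,
$$0\le\langle v,y\rangle/\beta-|y'-p|^2/L<2.$$
Let $A$ be the set of points of this layer that are not holes and satisfy $\langle v,y\rangle\le\log^2n$. On $A$ we have $|y|\le C\sqrt L\log n$. Gaussian summation gives $\Xi\asymp L^{(K-1)/2}$ and the first-moment bound, so (P3) holds.

Every point of the support has $|y'|_\infty\le2\lambda$ and $0\le\langle v,y\rangle\le C\kappa$. Those outside $A$ have $\langle v,y\rangle\ge c\log^2n$ and $|y|^2\le CL\langle v,y\rangle$. Since $L=o(n)$, the functions $\tilde F_r$ satisfy (P2).

*Step 3: Raising the accuracy.* It remains to obtain (P1). Put $d=\lceil C_3\lambda\rceil$, with $C_3$ large, and
$$u(y)=\langle v,y\rangle/\beta-|y'|^2/L,\qquad\gamma(y)=e^{-\langle v,y\rangle+C_2|y|^2/n}.$$
For complex arguments, read the squared norms as polynomials. For $i=1,2$, let $V_i$ be the set of lattice points with $|y'|_\infty\le L$ and $d_1\le u\le iL$. On $V_2$ we have $|y|\le CL$ and $\gamma\le e^{-cu}$.

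Let $\psi$ be a polynomial of degree at most $d$, with $|\psi|\le1$ on $V_1$. In the variables $(y',u)$ it has degree at most $2d$. Apply the endpoint bound in $u$, and then the midpoint bound in each coordinate of $y'$. This gives
$$|\psi|\le e^{C\sqrt{\kappa d_1}}=e^{o(d_1)}\qquad\text{for complex }|y'|_\infty\le4\lambda,\ |u|\le C\kappa.$$
Thus $|(\gamma\psi)(\zeta y)|\le e^{o(d_1)}$ for $|\zeta|\le2$ and $y$ in the support of the functions $\tilde F_r$. On that support, $\gamma\psi$ is within $2^{-d_1}e^{o(d_1)}$ of its Taylor polynomial of degree $d_1$.

The function $f_r=\tilde F_r-\tilde F_0$ annihilates this Taylor polynomial, so $|\sum f_r\gamma\psi|\le e^{-d_1/2}$. By duality, there is a real function $\nu$ on $V_1$ with $\|\nu\|_1\le e^{-d_1/2}$ and
$$\sum\nu\psi=\sum f_r\gamma\psi\qquad(\deg\psi\le d). \tag{11}$$
The Coppersmith–Rivlin inequality and duality also give coefficients $g(t)$, $1\le t\le L$, with $\|g\|_1\le e^{C\kappa}$, such that $\psi(0)=\sum_tg(t)\psi(t)$ for univariate polynomials of degree at most $d$.

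For each $y'$, process the points of $V_2$ in order of increasing $m$. Round the current value of $\nu$ at $y$ to the nearest integer multiple $f_r'(y)\gamma(y)$ of $\gamma(y)$. If $y\in V_1$, pass the remainder to the following points with the coefficients $g$, which preserves (11). Otherwise discard the remainder, which is at most $e^{-cL}$. All remainders are at most $e^{-cd_1}$, so $|f_r'|\gamma\le e^{-\kappa}$.

For $|\theta-\vartheta|\le C_2/w$, the entire function $e^{\langle\theta,y\rangle}/\gamma(y)$ is bounded by $e^{C\lambda}$ on the complex ball $|y|\le2CL$, with $C$ independent of $C_3$. On $|y|\le CL$ it is therefore within $2^{-d}e^{C\lambda}$ of a polynomial of degree $d$. Since $\lambda=o(L)$, a large $C_3$ gives
$$\Big|\sum_y(f_r-f_r')(y)\,e^{\langle\theta,y\rangle}\Big|\le\tfrac12e^{-C_2\lambda}.$$

Finally, put $F_r=\tilde F_r-f_r'+\sum_{r'}|f_{r'}'|$. These are nonnegative integer functions satisfying (P1). Their sum exceeds $\sum_r\tilde F_r$ by at most $2G^2e^{-\kappa}/\gamma$. Since $\kappa\ge c\log^3n$, property (P2) is preserved. ∎
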